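\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Sm}{S_{\rm meas}}

\begin{document}

\title{A short proof of the improved data processing inequality
for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the relative entropy lost in a channel between
arbitrary von Neumann algebras is at least the measured relative entropy between
the input state and its image under the channel followed by the averaged Petz
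map. The result is due to Sutter, Berta and Tomamichel for matrices, and to
Hollands and to Junge and LaRacuente in general. Our argument combines the
Schwarz inequality for the channel with the Poisson formula for a strip. It uses
no non-commutative $L_p$-spaces, no trace inequalities and no approximation of
the states or the algebras. It applies to all normal unital Schwarz maps.
\end{abstract}

\section{Introduction}

How well two density matrices $\rho,\sigma$ can be told apart is quantified by
their relative entropy $S(\rho|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$, which was
extended to normal states of any von Neumann algebra by Araki \cite{Araki}. If
$T$ is a channel, written in the Heisenberg picture, the data processing
inequality (DPI) \cite{Uhlmann} says that
\begin{equation}\label{dpi}
S(\rho|\sigma)-S(\rho\circ T|\sigma\circ T)\ge 0 .
\end{equation}

Petz showed that equality holds in \eqref{dpi} precisely when the action of $T$
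on both states can be undone \cite{Petz88}. Beginning with Fawzi and Renner
\cite{FR}, this was turned into a quantitative statement in a series of works
including \cite{Wilde,STH,JRSWW}. The version that concerns us here is
\begin{equation}\label{improved}
S(\rho|\sigma)-S(\rho\circ T|\sigma\circ T)
\ge \Sm(\rho\,|\,\rho\circ T\circ\alpha).
\end{equation}
In this formula $\Sm$ is the measured relative entropy, and $\alpha$ is an
explicit average of rotated Petz maps which does not depend on $\rho$. Sutter,
Berta and Tomamichel \cite{SBT} derived \eqref{improved} for matrices from a
multivariate Golden--Thompson inequality.

For general von Neumann algebras, such as the type III algebras of quantum field
theory, bounds in terms of the fidelity were obtained in \cite{FHSW,FH}.
Inequality \eqref{improved} was proven for 2-positive $T$ by Hollands
\cite[thm.~1]{Hollands}. His proof uses interpolation of Araki--Masuda
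$L_p$-norms, perturbation theory of states and a Lie--Trotter formula. It first
treats states which majorize each other, and then removes this assumption by a
two-parameter regularization. Junge and LaRacuente \cite{JL} independently proved
\eqref{improved} for completely positive $T$, using Haagerup $L_p$-spaces and
Haagerup's reduction to finite algebras. The simplest argument known to us is a
recent one by Yang \cite{Yang}, for invertible density matrices in finite
dimensions. It replaces the trace inequalities by the Poisson formula for a
strip, differentiated at a boundary point, and even gives an exact expression for
the gap in \eqref{improved}.

In the present paper we prove \eqref{improved} in full generality
(thm.~\ref{thm:main}) by an argument that is elementary once the relative modular
operators $\Delta_\cA,\Delta_\cB$ of the states before and after the channel are
given. Let $|\psi_\cA\rangle,|\psi_\cB\rangle$ represent $\rho,\rho\circ T$, let
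$V$ be Petz's contraction, which sends $|\psi_\cB\rangle$ to $|\psi_\cA\rangle$,
and let $h$ be a test observable. Both \cite{Hollands} and \cite{Yang} extract
the entropy difference from the behavior near $z=0$ of
$e^{zh}\Delta_\cA^{z}V\Delta_\cB^{-z}|\psi_\cB\rangle$. In infinite dimensions
this is delicate, because $|\psi_\cB\rangle$ need not be in the domain of any
negative power of $\Delta_\cB$. We consider instead
\begin{equation}\label{shift}
e^{zh}\Delta_\cA^{z}V\Delta_\cB^{\theta-z}|\psi_\cB\rangle ,
\end{equation}
where $\theta>0$ is the very point at which the function will be evaluated. At
$z=\theta$ the power of $\Delta_\cB$ disappears and we are left with
$e^{\theta h}\Delta_\cA^\theta|\psi_\cA\rangle$. Bounding the Hilbert space norm
of this vector by the boundary values of \eqref{shift} gives an inequality,
\eqref{fixed} below, in which only small positive powers of the modular operators
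occur. Its limit $\theta\to0$ is \eqref{improved}, by the definition of the
relative entropy. Since the analytic function is never differentiated, there is
no need to regularize the states, and the singular boundary kernel of
\cite{Yang} does not appear.

The shift by $\theta$ in \eqref{shift} is, to our knowledge, new in this problem.
The other ingredients are borrowed. The contraction $V$ is from \cite{Petz85},
the strip method from \cite{Wilde,JRSWW,FHSW}, and the insertion of $e^{zh}$ from
\cite{SBT,Hollands}. That the Poisson formula and the Hilbert space norm suffice
for matrices is the observation of \cite{Yang}. Our lem.~\ref{lem:schwarz} is a
variant of \cite[lem.~2]{FH}, and we prove it in full. We do not recover the
multi-trace inequalities of \cite{Hollands,JL} or the exact remainder of
\cite{Yang}.

Sec.~\ref{sec:modular} lists the facts from modular theory that we use, and
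sec.~\ref{sec:interpolation} contains the interpolation estimate. In
sec.~\ref{sec:dpi} we define the entropies and the recovery channel and prove
thm.~\ref{thm:main}.

\section{Von Neumann algebras and relative modular operators}
\label{sec:modular}

Let $\cM$ be a von Neumann algebra in standard form on $\sH$, with modular
conjugation $J$, so that $J\cM J=\cM'$; see \cite{BR} for background. Let
$\rho,\sigma$ be normal states with $\sigma$ faithful, and let
$|\psi\rangle,|\eta\rangle$ be their representatives in the natural cone. Then
$|\eta\rangle$ is cyclic and separating. We write $\varsigma^t$ for the modular
flow of $\sigma$, and $p\in\cM$ for the support projection of $\rho$, so that
$p|\psi\rangle=|\psi\rangle$.

The support of the relative modular operator $\Delta_{\eta,\psi}$ is the
$\cM$-invariant subspace $\sH_\psi=\overline{\cM|\psi\rangle}$. Its restriction
$\Delta$ to $\sH_\psi$ is positive, self-adjoint and injective, and has the
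following standard properties, see \cite{Araki} and \cite[app.~C]{AM}.
\begin{enumerate}
\item[(M1)] $\cM|\psi\rangle$ is a core for $\Delta^{1/2}$, and
$\Delta^{1/2}m|\psi\rangle=Jp\,m^*|\eta\rangle$ for $m\in\cM$.
\item[(M2)] $\Delta^{it}m\Delta^{-it}=\varsigma^t(m)$ on $\sH_\psi$ for
$m\in\cM$, $t\in\RR$.
\end{enumerate}
For example, if $\cM=M_n(\CC)$, then $\sH$ is $M_n(\CC)$ with the
Hilbert--Schmidt inner product, $\psi=\rho^{1/2}$, $\eta=\sigma^{1/2}$,
$J\zeta=\zeta^*$, and $\Delta\zeta=\sigma\zeta\rho^{-1}$ on
$\sH_\psi=M_n(\CC)p$.

Since $Ja^{1/2}J$ commutes with $\cM$, (M1) gives
\begin{equation}\label{form}
\|a^{1/2}\Delta^{1/2}m\psi\|^2=\|(Ja^{1/2}J)\,p\,m^*\eta\|^2
=\langle\eta|\,mpm^*\,JaJ\,\eta\rangle \qquad (m\in\cM,\ a\in\cM_+).
\end{equation}

\medskip\noindent
{\bf Notations and conventions:} Scalar products are linear in the second
argument. $\cM_+$ and $\cM_{\rm s.a.}$ are the positive and the self-adjoint
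elements of $\cM$, and $\sD(X)$ is the domain of an operator $X$. We put
$\bS_{1/2}=\{z\in\CC:0<{\rm Re}\,z<1/2\}$. Integrals of operators are understood
in the ultra-weak sense.

\section{Interpolation of Hilbert space norms}
\label{sec:interpolation}

For $0<\theta<1/2$ define
\begin{equation}\label{beta}
\beta_\theta(t)=\frac{\sin 2\pi\theta}{2\theta\,(\cosh 2\pi t+\cos 2\pi\theta)},
\qquad
\beta_0(t)=\frac{\pi}{\cosh 2\pi t+1}.
\end{equation}
As $\theta\to0$ we have $\beta_\theta\to\beta_0$ pointwise, and hence in
$L^1(\RR)$, because $\beta_\theta(t)\le\pi/\cosh2\pi t$ for $\theta\le1/4$.

\begin{lemma}\label{lem:poisson}
Let $|G(z)\rangle$ be a function with values in a Hilbert space which is bounded
and continuous on $\overline{\bS}_{1/2}$ and holomorphic in $\bS_{1/2}$. Then for
$0<\theta<1/2$,
\begin{equation}\label{poisson}
\|G(\theta)\|^2\le(1-2\theta)\sup_{t\in\RR}\|G(it)\|^2
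+2\theta\int_\RR dt\,\beta_\theta(t)\,\|G(1/2+it)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Poisson formula for the strip \cite{Widder} states that a bounded continuous
function $f$ on $\overline{\bS}_{1/2}$ which is harmonic in the interior
satisfies
\[
f(\theta)=\int_\RR dt\,\frac{\sin2\pi\theta}{\cosh2\pi t-\cos2\pi\theta}\,f(it)
+2\theta\int_\RR dt\,\beta_\theta(t)\,f(1/2+it).
\]
Taking $f=1$ and $f=2\,{\rm Re}\,z$ shows that the two kernels form a probability
measure on the boundary, in which the two lines have masses $1-2\theta$ and
$2\theta$. Taking $f(z)=\langle\zeta|G(z)\rangle$ for arbitrary $|\zeta\rangle$
shows that $|G(\theta)\rangle$ is the mean of $|G\rangle$ in this measure. The
claim follows from the convexity of $\|\cdot\|^2$.
\end{proof}

\section{Improved DPI and the recovery channel}
\label{sec:dpi}

\subsection{The two relative entropies}

In the notation of sec.~\ref{sec:modular}, the relative entropy \cite{Araki} is
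\begin{equation}\label{Sdef}
S(\rho|\sigma)=-\langle\psi|\ln\Delta\,\psi\rangle
=\lim_{\theta\to0^+}\frac{1-\|\Delta^\theta\psi\|^2}{2\theta}\ \in[0,\infty].
\end{equation}
The two expressions agree by monotone convergence, since
$(1-\lambda^{s})/s$ increases from $1-\lambda$ to $-\ln\lambda$ as $s$ decreases
from $1$ to $0$, and $|\psi\rangle\in\sD(\Delta^{1/2})$. As in \cite{Hollands},
the measured relative entropy of two normal states $\rho,\tau$ is defined by
\begin{equation}\label{Smdef}
\Sm(\rho|\tau)=\sup_{h\in\cM_{\rm s.a.}}\{\rho(h)-\ln\tau(e^h)\}.
\end{equation}
For its interpretation in terms of measurements, see \cite{BFT,Hollands}.

\subsection{The Petz map}

Let $T:\cB\to\cA$ be a normal unital Schwarz map between von Neumann algebras,
that is,
\begin{equation}\label{schwarz}
T(b)^*T(b)\le T(b^*b)\qquad(b\in\cB).
\end{equation}
Every unital 2-positive map satisfies \eqref{schwarz} \cite{Choi}. Let
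$\rho,\sigma$ be normal states on $\cA$, with $\sigma$ faithful.

We may assume that $\sigma\circ T$ is faithful too. Indeed, if $q\in\cB$ is its
support, then $T(1-q)=0$ because $\sigma$ is faithful. By \eqref{schwarz},
$T(b(1-q))=0$ for all $b$, so $T(b)=T(qbq)$. Hence both $\rho\circ T$ and
$\sigma\circ T$ are supported in $q$, and replacing $\cB$ by $q\cB q$ does not
change their relative entropy. The Petz map of $T$ is by definition that of this
restriction.

We apply sec.~\ref{sec:modular} to $(\cA,\rho,\sigma)$ and to
$(\cB,\rho\circ T,\sigma\circ T)$, and label the resulting objects by $\cA$ and
$\cB$. For $a\in\cA_+$, the functional
$x\mapsto\langle\eta_\cA|xJ_\cA aJ_\cA\eta_\cA\rangle$ on $\cA$ is positive and
majorized by $\|a\|\sigma$. Its composition with $T$ is thus majorized by
$\|a\|\sigma\circ T$, and so it is implemented by a unique positive element of
$\cB'=J_\cB\cB J_\cB$ \cite[thm.~2.3.19]{BR}. In other words, there is a unique
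$T^+(a)\in\cB_+$ with
\begin{equation}\label{petz}
\langle\eta_\cB|\,b\,J_\cB T^+(a)J_\cB\,\eta_\cB\rangle
=\langle\eta_\cA|\,T(b)\,J_\cA aJ_\cA\,\eta_\cA\rangle\qquad(b\in\cB).
\end{equation}
The linear extension $T^+:\cA\to\cB$ is positive, normal and unital. It is the
Petz map, i.e.\ the adjoint of $T$ for the KMS scalar products
\cite[sec.~8]{OP}. The rotated Petz maps and the recovery channel
are\footnote{The opposite sign convention for $t$ gives the same $\alpha$, since
$\beta_0$ is even.}
\begin{equation}\label{alpha}
\alpha^t=\varsigma_\cB^t\circ T^+\circ\varsigma_\cA^{-t},\qquad
\alpha=\int_\RR dt\,\beta_0(t)\,\alpha^t .
\end{equation}

By \eqref{schwarz}, $\|T(b)\psi_\cA\|^2\le\rho(T(b^*b))=\|b\psi_\cB\|^2$.
Therefore
\begin{equation}
V\,b|\psi_\cB\rangle=T(b)|\psi_\cA\rangle\qquad(b\in\cB)
\end{equation}
defines a contraction $V:\sH_{\psi_\cB}\to\sH_{\psi_\cA}$ with
$V|\psi_\cB\rangle=|\psi_\cA\rangle$. A second use of \eqref{schwarz} relates $V$
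to the maps $\alpha^t$.

\begin{lemma}\label{lem:schwarz}
$V$ maps $\sD(\Delta_\cB^{1/2})$ into $\sD(\Delta_\cA^{1/2})$ and is a
contraction for the graph norms. For $|\zeta\rangle\in\sD(\Delta_\cB^{1/2})$,
$a\in\cA_+$ and $t\in\RR$,
\begin{equation}\label{boundary}
\|a^{1/2}\Delta_\cA^{1/2+it}V\Delta_\cB^{-it}\zeta\|
\le\|\alpha^t(a)^{1/2}\Delta_\cB^{1/2}\zeta\| .
\end{equation}
\end{lemma}

\begin{proof}
First let $t=0$ and $|\zeta\rangle=b|\psi_\cB\rangle$. Replacing $b$ by $bp_\cB$,
we may assume $b=bp_\cB$. We have $T(b)p_\cA T(b)^*\le T(b)T(b)^*\le T(bb^*)$, so
\eqref{form} and \eqref{petz} give
\begin{align*}
\|a^{1/2}\Delta_\cA^{1/2}V\zeta\|^2
&=\langle\eta_\cA|\,T(b)p_\cA T(b)^*\,J_\cA aJ_\cA\,\eta_\cA\rangle\\
&\le\langle\eta_\cA|\,T(bb^*)\,J_\cA aJ_\cA\,\eta_\cA\rangle\\
&=\langle\eta_\cB|\,bp_\cB b^*\,J_\cB T^+(a)J_\cB\,\eta_\cB\rangle
=\|T^+(a)^{1/2}\Delta_\cB^{1/2}\zeta\|^2 .
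\end{align*}
For $a=1$ this says that $V$ contracts the graph norms on the core
$\cB|\psi_\cB\rangle$. As $\Delta_\cA^{1/2}$ is closed, the first assertion
follows, and the inequality extends by continuity to all
$|\zeta\rangle\in\sD(\Delta_\cB^{1/2})$. For general $t$, apply it to
$\varsigma_\cA^{-t}(a)$ and $\Delta_\cB^{-it}|\zeta\rangle$ and use (M2) on both
sides.
\end{proof}

\subsection{The improved DPI}

We can now state and prove the result.

\begin{theorem}\label{thm:main}
Let $T:\cB\to\cA$ be a normal unital Schwarz map between von Neumann algebras,
for instance a normal unital 2-positive map. Let $\rho,\sigma$ be normal states
on $\cA$ with $\sigma$ faithful, and let $\alpha$ be the recovery channel
\eqref{alpha}. Then
\begin{equation}\label{main}
S(\rho|\sigma)\ge S(\rho\circ T|\sigma\circ T)
+\Sm(\rho\,|\,\rho\circ T\circ\alpha).
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
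1) The state $\rho$ need not be faithful, and the entropies may be infinite.
Whenever the difference in \eqref{improved} is defined, \eqref{main} is
equivalent to \eqref{improved}.

2) The DPI itself is not used. For $h=0$, inequality \eqref{fixed} below reduces
to the monotonicity
$\|\Delta_\cA^\theta\psi_\cA\|\le\|\Delta_\cB^\theta\psi_\cB\|$ known from
\cite{Uhlmann,Petz85}, and the proof reduces to the usual interpolation proof of
\eqref{dpi}.

\begin{proof}
Fix $h\in\cA_{\rm s.a.}$ and put
\[
m_\theta=\int_\RR dt\,\beta_\theta(t)\,\alpha^t(e^h)\in\cB_+,\qquad
|\psi_\cA^\theta\rangle=\Delta_\cA^\theta|\psi_\cA\rangle,\qquad
|\psi_\cB^\theta\rangle=\Delta_\cB^\theta|\psi_\cB\rangle .
\]

\noindent{\bf I) An inequality at fixed $\theta$:} We claim that for
$0<\theta<1/2$,
\begin{equation}\label{fixed}
\|e^{\theta h}\psi_\cA^\theta\|^2\le(1-2\theta)\|\psi_\cB^\theta\|^2
+2\theta\,\langle\psi_\cB^\theta|m_\theta\,\psi_\cB^\theta\rangle .
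\end{equation}
Let $P_n$ be the spectral projection of $\Delta_\cB$ for $[1/n,n]$, let
$|\zeta_n\rangle=P_n|\psi_\cB\rangle$, and consider
\[
|G(z)\rangle=e^{zh}\Delta_\cA^{z}V\Delta_\cB^{\theta-z}|\zeta_n\rangle
=e^{zh}\cdot\Delta_\cA^z(1+\Delta_\cA^{1/2})^{-1}
\cdot(1+\Delta_\cA^{1/2})VP_n\cdot\Delta_\cB^{\theta-z}|\zeta_n\rangle .
\]
The third factor on the right is a bounded operator by lem.~\ref{lem:schwarz}. By
the spectral theorem, the other three are bounded and strongly continuous on
$\overline{\bS}_{1/2}$ and holomorphic inside. So lem.~\ref{lem:poisson} applies.
On the two boundary lines,
\[
\|G(it)\|^2\le\|\Delta_\cB^\theta\zeta_n\|^2,\qquad
\|G(1/2+it)\|^2\le
\langle\Delta_\cB^\theta\zeta_n|\alpha^t(e^h)\Delta_\cB^\theta\zeta_n\rangle .
\]
The first bound holds because $\|V\|\le1$ and imaginary powers are unitary. The
second is \eqref{boundary} with $a=e^h$ and
$|\zeta\rangle=\Delta_\cB^{\theta-1/2}|\zeta_n\rangle$. Thus \eqref{poisson}
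gives
\[
\|e^{\theta h}\Delta_\cA^\theta V\zeta_n\|^2
\le(1-2\theta)\|\Delta_\cB^\theta\zeta_n\|^2
+2\theta\,\langle\Delta_\cB^\theta\zeta_n|m_\theta\,\Delta_\cB^\theta\zeta_n\rangle .
\]
As $n\to\infty$, $|\zeta_n\rangle\to|\psi_\cB\rangle$ in the graph norm of
$\Delta_\cB^{1/2}$, since $\Delta_\cB$ is injective. By lem.~\ref{lem:schwarz},
$V|\zeta_n\rangle\to|\psi_\cA\rangle$ in the graph norm of $\Delta_\cA^{1/2}$.
These norms dominate $\|\Delta_\cB^\theta\cdot\|$ and
$\|\Delta_\cA^\theta\cdot\|$, because $\lambda^{2\theta}\le1+\lambda$. This
proves \eqref{fixed}.

\medskip\noindent{\bf II) The limit $\theta\to0$:} Using
$e^{2\theta h}\ge1+2\theta h$ on the left of \eqref{fixed} and rearranging, we
get
\begin{equation}\label{quotient}
\frac{1-\|\psi_\cA^\theta\|^2}{2\theta}\ \ge\
\frac{1-\|\psi_\cB^\theta\|^2}{2\theta}
+\langle\psi_\cA^\theta|h\,\psi_\cA^\theta\rangle
+\langle\psi_\cB^\theta|(1-m_\theta)\psi_\cB^\theta\rangle .
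\end{equation}
The two quotients converge to the two relative entropies by \eqref{Sdef}. By
dominated convergence in the spectral theorem,
$|\psi_\cA^\theta\rangle\to|\psi_\cA\rangle$ and
$|\psi_\cB^\theta\rangle\to|\psi_\cB\rangle$. Finally,
$\|m_\theta-\alpha(e^h)\|\le\|e^h\|\,\|\beta_\theta-\beta_0\|_{L^1}\to0$. With
$\tau=\rho\circ T\circ\alpha$, the limit of \eqref{quotient} is therefore
\[
S(\rho|\sigma)\ge S(\rho\circ T|\sigma\circ T)+\rho(h)+1-\tau(e^h).
\]
Replacing $h$ by $h-\ln\tau(e^h)$ turns the last three terms into
$\rho(h)-\ln\tau(e^h)$. The supremum over $h$ is \eqref{main}, by \eqref{Smdef}.
\end{proof}

\end{document}
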